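# A Controlled Example of "Confined Coherence" in Weakly Coupled Luttinger Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using an expansion in $\epsilon=1-2\alpha$, where $\alpha$ is the Luttinger liquid exponent, we show that a phase of relevant but incoherent interchain hopping exists. The chains are identical, spinless and coupled only by single particle hopping. Each carries a second gapless mode, such as an acoustic phonon. In an open set of parameters the hopping raises its own scaling dimension: however weak initially, it grows to $O(\epsilon)$ and then flows back to zero. The Fermi surface stays flat, no order develops, and the transverse conductivity, obtained in closed form, has no coherent peak. A second calculation, to leading order in the velocity of a slow mode, bounds the transverse polarizability for exponents throughout $1/4<\alpha<1/2$.

## I. Introduction

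Hopping $t_\perp$ between one-dimensional metals is relevant when $\alpha<1/2$. Relevance shows that the decoupled fixed point is unstable, but does not say what replaces it. Clarke, Strong and Anderson [1] proposed that no transverse band need form, so that coherence remains confined to the chains. Clarke and Strong [2] argued for such a phase in a range $\alpha_c<\alpha<1/2$, with the warping of the Fermi surface as the order parameter. Their evidence was the $O(t_\perp^2)$ hopping rate and an approximate Green's function. Neither controls the low energy limit.

Later work has mostly pointed the other way. Resummations find a warped Fermi surface when hopping is relevant [3], unless two-particle processes generated by the hopping cause order first [4]. Confinement has been obtained from a Mott gap [5], and from interchain interactions that make hopping irrelevant from the outset, as in sliding Luttinger liquids [6]. The closest work is the truncated functional renormalization group (RG) study of Ledowski and Kopietz [7], who find a flat Fermi surface at strong coupling. In their flow equations, however, hopping lowers the anomalous dimension, so confinement again requires hopping that is initially irrelevant. We know of no controlled example in which relevant hopping ends in a gapless, unwarped state.

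In this paper we give one. We derive the feedback of hopping on its own dimension for a liquid with several mode velocities. It is governed by one constant, $C$, defined in Eq. (11). The result is as follows.

*Take a liquid with $\alpha=1/2$ and $C>0$, whose $2k_F$ and pair operators both have dimension greater than one. For every nearby liquid with $\alpha<1/2$, weak interchain hopping is relevant but flows to zero. This holds for two chains and for two- and three-dimensional arrays. Liquids satisfying these conditions exist.*

The derivation is a perturbative RG calculation with small parameter $\epsilon$, on the same footing as the Kosterlitz–Thouless equations. It is uniform as $t_\perp\to0$.

## II. Scaling Equations for Weakly Coupled Luttinger Liquids

We work at zero temperature and incommensurate filling, and set the bare Fermi velocity to one. Each chain has normal modes $j$ with speeds $u_j$:

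$$H_0=\sum_j\frac{u_j}{4\pi}\int dx\,\big[(\partial_x\phi_{Rj})^2+(\partial_x\phi_{Lj})^2\big],\qquad 
\psi_R\propto e^{i\sum_j(a_j\phi_{Rj}+b_j\phi_{Lj})}. \tag{1}$$

The operator $\psi_L$ follows from $R\leftrightarrow L$. The electron has dimension $\frac12+\alpha$, with $\sum a_j^2=1+\alpha$ and $\sum b_j^2=\alpha$. Fields other than the electron enter only through their gradients, as an acoustic displacement does. We define

$$w_j=2a_j^2,\qquad m_j=2b_j^2,\qquad n_j=2a_jb_j .$$

The chains form a pair or a Bravais lattice. Chains at separation $\mathbf d$ are coupled by

$$H_\perp=\sum_{\rm bonds}g_{\mathbf d}\,\xi^{-\epsilon}\int dx\,(V_R+V_L+{\rm h.c.}). \tag{2}$$

Here $V_R\propto\psi^\dagger_{R,i'}\psi_{R,i}$, $\xi$ is a short distance cutoff, and $g_{\mathbf d}=g_{-\mathbf d}\propto t_\perp$ is real and initially of finite range. We normalize $V_R$ so that, for $\tau>0$,

$$G(x,\tau)=\langle V_R(x,\tau)V_R^\dagger(0)\rangle=\prod_j(u_j\tau-ix)^{-w_j}(u_j\tau+ix)^{-m_j}. \tag{3}$$

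The time-ordered function is even in $(x,\tau)$. The hopping has dimension $1+2\alpha=2-\epsilon$.

*Other couplings:* The $2k_F$ operator $\psi_L^\dagger\psi_R$ has dimension $\Delta_d=\sum(a_j-b_j)^2$. The pair operator $\psi_L\psi_R$ has dimension $\Delta_p=\sum(a_j+b_j)^2$. At $\alpha=1/2$ their sum is 4. We assume

$$\Delta_d>1,\qquad \Delta_p>1. \tag{4}$$

An operator that removes $r$ right movers and $s$ left movers from one chain has dimension at least

$$\tfrac14\big[\Delta_d(r-s)^2+\Delta_p(r+s)^2\big].$$

At $\alpha=1/2$ this equals one for a single electron or hole. It exceeds one for every other $(r,s)\neq(0,0)$.

The total numbers of right and left movers are conserved, so an allowed operator of this kind involves at least two chains. Hence the only nearly marginal couplings are single particle hops, of any range, and quadratic forms in $\partial_x\phi$. Terms linear in $\partial_x\phi$ are the same on all chains and only shift the common density.

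All remaining couplings are irrelevant by a finite margin. They are generated at $O(g^2)$, and they feed back on the hopping at $O(g^3)$ and on the quadratic form at $O(g^4)$.

There is no $O(g^2)$ term in the flow of the hopping. Two successive hops produce a third, multiplied by the Green's function of the intermediate chain. That function is odd in $(x,\tau)$, so its integral over a cutoff shell vanishes.

*Renormalization of the quadratic form:* We use the operator product form of the RG [8]. To leading order all coefficients can be evaluated at $\alpha=1/2$, where $\sum w_j=3$ and $\sum m_j=1$.

Write $V_R=e^{i\sum_\mu c_\mu\phi_\mu}$. The index $\mu$ runs over the chiral modes of both chains, with signed velocities $y_\mu=\pm u_j$. Each $\phi_\mu$ depends only on $x+iy_\mu\tau$. For two points separated by $(x,\tau)$, therefore,

$$V_RV_R^\dagger=G(x,\tau)\Big\{1-\tfrac12\Big[\sum_\mu c_\mu(x+iy_\mu\tau)\,\partial_x\phi_\mu\Big]^2+\dots\Big\}. \tag{5}$$

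We have expanded about the midpoint and dropped odd terms, which integrate to zero.

Now raise the cutoff by a factor $e^{dl}$. The integrand of the quadratic term is homogeneous of degree $-2$, so its integral does not depend on the shape of the shell. We evaluate it on the lines $\tau=\pm1$. Re-exponentiating the second order term gives

$$\delta H=g^2dl\int dx\sum_{\mu\nu}c_\mu c_\nu I_{\mu\nu}\,\partial_x\phi_\mu\partial_x\phi_\nu,\qquad 
I_{\mu\nu}=\int dx\,G(x,1)(x+iy_\mu)(x+iy_\nu). \tag{6}$$

Because $\sum m_k=1$, Feynman's formula gives

$$\prod_k(u_k+y)^{-m_k}=\Big\langle\frac1{Y+y}\Big\rangle . \tag{7}$$

Here $Y=\sum_kD_ku_k$, and the $D_k$ have the Dirichlet distribution with parameters $m_k$. For two modes, $Y$ lies in $(u_1,u_2)$ and has density

$$\frac{\sin\pi m_1}{\pi}\,(Y-u_1)^{-m_1}(u_2-Y)^{-m_2}.$$

Insert Eq. (7) in Eq. (6) and close the contour in the upper half plane. The only singularity there is the pole at $x=iY$, so

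$$I_{\mu\nu}=-2\pi\big\langle F\,(Y+y_\mu)(Y+y_\nu)\big\rangle,\qquad F=\prod_j(Y+u_j)^{-w_j}. \tag{8}$$

The contribution of $V_L$ is the mirror image.

*Change of scaling dimensions:* Normal ordered couplings between co-moving modes annihilate the ground state and change no dimension.

A coupling $(h/2\pi)\int dx\,\partial_x\phi_{Rj}\partial_x\phi_{Lk}$ equals $h\sum_{q>0}q\,(\beta_{Rq}\beta_{Lq}+{\rm h.c.})$ in terms of boson annihilation operators. First order perturbation theory gives $\langle\beta_{Rq}\beta_{Lq}\rangle=-h/(u_j+u_k)$, and hence

$$\langle\phi_{Rj}(x)\phi_{Lk}(0)\rangle=\frac{2h\ln|x|}{u_j+u_k}.$$

An exponential with coefficients $c_R,c_L$ on these two modes changes dimension by

$$\delta\Delta=-\frac{2h\,c_Rc_L}{u_j+u_k}. \tag{9}$$

As a check, apply Eqs. (6) and (9) to a scalar cosine with $w=m=2$ and unit velocity. Then $I_{RL}=\pi$ and $d\Delta/dl=-16\pi^2g^2$, which is the usual Kosterlitz–Thouless result.

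For hopping, define

$$N_{jk}=\frac{\langle F\,(Y+u_j)(Y-u_k)\rangle}{u_j+u_k}.$$

Describe a bond by the vector $e'=\delta_i-\delta_{i'}$ on the set of chains. By Eqs. (6) and (8), this bond couples mode $Rj$ on chain $p$ to mode $Lk$ on chain $p'$ with

$$h=-8\pi^2g_{e'}^2\,dl\;e'_pe'_{p'}\,(u_j+u_k)\,(a_jb_kN_{jk}+b_ja_kN_{kj}).$$

The two terms come from $V_R$ and $V_L$. By Eq. (9), an operator that removes $e_p$ right movers from each chain $p$ obeys

$$\frac{d\Delta_e}{dl}=4\pi^2C\sum_{e'}(e\cdot e')^2g_{e'}^2, \tag{10}$$

$$\boxed{\,C=\sum_{jk}(w_jm_k+n_jn_k)\,N_{jk}\,} \tag{11}$$

For a hop, $(e\cdot e')^2$ is 4 on the same bond and 1 on a bond sharing one chain. Let $\epsilon_{\mathbf d}=2-\Delta_{\mathbf d}$, $\kappa=8\pi^2C$ and $\|g\|^2=\sum_{\mathbf d}g_{\mathbf d}^2$. The scaling equations are

$$\frac{dg_{\mathbf d}}{dl}=\epsilon_{\mathbf d}\,g_{\mathbf d}+O(g^3),\qquad 
\frac{d\epsilon_{\mathbf d}}{dl}=-\kappa\big(g_{\mathbf d}^2+\|g\|^2\big)+O(\epsilon g^2,g^4). \tag{12}$$

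For two chains $\|g\|^2$ has a single term. The remainders hold while the quadratic form stays within $O(\epsilon)$ of its initial value, which is verified in Sec. III.

*One-mode liquids:* With a single mode, $Y=u$ and so $C=0$. This is the familiar selection rule for perturbations with conformal spin [4,9]. Moreover $\Delta_d\Delta_p=1$, so Eq. (4) fails. The mechanism is therefore absent from the simplest Luttinger liquid.

*Two-mode liquids:* Take interacting electrons $(\varphi,\theta)$ coupled through their density to an acoustic mode $(\varphi',\theta')$. This is the spinless version of the model of Loss and Martin [10]:

$$H_0=\int\frac{dx}{2\pi}\Big[(\partial_x\theta)^2+(1+U)(\partial_x\varphi)^2+c(\partial_x\theta')^2+c(\partial_x\varphi')^2+2\lambda\,\partial_x\varphi\,\partial_x\varphi'\Big].$$

The $u_j^2$ are the eigenvalues of

$$\begin{pmatrix}1+U&\lambda\sqrt c\\ \lambda\sqrt c&c^2\end{pmatrix}.$$

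Let $o_j$ be the first components of its normalized eigenvectors. Any $0<u_1<u_2$ and $0<o_1^2<1$ can be realized. Diagonalization gives

$$a_j=\frac{o_j(u_j+1)}{2\sqrt{u_j}},\quad b_j=\frac{o_j(u_j-1)}{2\sqrt{u_j}},\quad \Delta_d=\sum_j\frac{o_j^2}{u_j},\quad\Delta_p=\sum_jo_j^2u_j . \tag{13}$$

Now $\Delta_d\Delta_p>1$, so Eq. (4) can hold. This is the intermediate metallic regime of Ref. [10]. We give two cases with $C>0$.

First let one mode be slow: $u_1\to0$, with $o_1^2=2\beta u_1$ and $u_2\to u$. Then $(w_1,m_1,n_1)\to(\beta,\beta,-\beta)$. The condition $\alpha=1/2$ becomes

$$\beta=1-\frac{(u-1)^2}{2u},$$

and gives $\Delta_p=u$, $\Delta_d=4-u$. Thus Eq. (4) holds for $1<u<3$, where $1/3<\beta<1$.

The terms of Eq. (11) other than $j=k=1$ are bounded by a constant times $\langle F\rangle$. This average is finite for $\beta<1/2$, logarithmic at $\beta=1/2$, and $O(u_1^{1-2\beta})$ for $\beta>1/2$. It is always $o(1/u_1)$. Therefore

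$$u_1C\;\to\;\beta^2\langle FY^2\rangle=\beta^2\,\frac{\sin\pi\beta}{\pi}\int_0^u dY\;Y^{2-2\beta}(u-Y)^{\beta-1}(u+Y)^{\beta-3}\;>0. \tag{14}$$

So for every $1<u<3$, a sufficiently slow mode gives $C>0$.

Second, no limit is needed. Take $u_1=1/3$, $u_2=3+2\sqrt2$ and $o_1^2=3/4$. Then

$$w=(2,1),\qquad m=(\tfrac12,\tfrac12),\qquad n=(-1,\tfrac1{\sqrt2}),$$

with $\Delta_d=3-1/\sqrt2$ and $\Delta_p=1+1/\sqrt2$. Here $F$ is rational, so the averages follow from Eq. (7) by partial fractions. The terms $jk=11,12,21,22$ of Eq. (11) are $0.2173$, $-0.0144$, $-0.0074$ and $-0.1744$. Their sum is $C\approx0.021>0$.

The positive sign is not exceptional. The map $u_j\to1/u_j$ at fixed $o_j$ exchanges $\Delta_d$ and $\Delta_p$, and so preserves Eq. (4). Substituting $Y\to1/Y$ shows that it sends

$$C\to-C\prod_ju_j^{w_j+m_j}.$$

Whenever $C\ne0$, exactly one of the two liquids has $C>0$.

## III. Flow of the Hopping: Calculation and Interpretation

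Let $\kappa>0$, let $\epsilon>0$ be small, and suppose that the initial couplings obey $\|g_0\|\le\epsilon$. Define

$$Q_{\mathbf d}(l)=\int_0^lg_{\mathbf d}^2\,dl',\qquad Q=\sum_{\mathbf d}Q_{\mathbf d}.$$

As long as $\|g\|$ and $Q$ are $O(\epsilon)$, Eqs. (12) integrate to

$$\epsilon_{\mathbf d}=\epsilon-\kappa(Q+Q_{\mathbf d})+O(\epsilon Q), \tag{15}$$

$$\|g\|^2=\|g_0\|^2+2\epsilon Q-\kappa\Big(Q^2+\sum_{\mathbf d}Q_{\mathbf d}^2\Big)+O(\epsilon^2Q). \tag{16}$$

The errors are proportional to $Q$. They do not grow with the long RG time needed when $t_\perp\to0$.

The left side of Eq. (16) is non-negative, which forces $Q=O(\epsilon)$. The right side is at most $\|g_0\|^2+\epsilon^2[1+O(\epsilon)]/\kappa$. The assumed bounds therefore never fail.

By Eq. (6) the total change in the quadratic form is $O(Q)$. All velocities stay positive, and the couplings that were irrelevant by a finite margin remain so. Hops beyond the initial range are generated at a rate $O(g^3)$ and reach only $O(\epsilon^2)$.

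Since $Q$ is increasing and bounded, it converges. By Eq. (16), $\|g\|^2$ converges too. Its limit must be zero, because its integral is finite.

On a lattice $Q_{\mathbf d}=Q_{-\mathbf d}$, so $\sum Q_{\mathbf d}^2\le Q^2/2$. Setting $\|g\|=0$ in Eq. (16) then gives $\kappa Q(\infty)\ge4\epsilon/3-O(\epsilon^2)$. From Eq. (15),

$$\epsilon_{\mathbf d}(\infty)\le-\frac\epsilon3+O(\epsilon^2)\qquad\text{for every }\mathbf d. \tag{17}$$

For two chains the same steps give $\epsilon_{\mathbf d}(\infty)\le-\epsilon+O(\epsilon^2)$.

*The flow ends at a Gaussian fixed point at which hopping of every range, and every multi-particle process, is irrelevant.* This establishes the result stated in the Introduction. For $C<0$ the same equations give the usual runaway flow.

For equal hopping to $z$ nearest neighbors, with $z=1$ for two chains, the leading order solution as $t_\perp\to0$ is

$$g(l)=\frac{\epsilon}{\sqrt{\kappa(z+1)}}\;{\rm sech}\,\epsilon(l-l_0),\qquad \epsilon_{\mathbf d}(l)=-\epsilon\tanh\epsilon(l-l_0). \tag{18}$$

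The hopping peaks at an energy $\omega_0\propto e^{-l_0}\propto t_\perp^{1/(1-2\alpha)}$, the scale at which a transverse band would ordinarily form. Its dimension changes from $2-\epsilon$ to $2+\epsilon$. Equation (10) with $e=\delta_i$ gives the final single particle exponent,

$$\alpha_*=\alpha+\frac{z}{z+1}\,\epsilon+O(\epsilon^2). \tag{19}$$

This shift survives as $t_\perp\to0$. The decoupled fixed point is unstable, and the system ends at a different one.

*Fermi surface:* At the final fixed point the numbers of right and left movers on each chain are conserved. The right-moving Green's function is diagonal in the chain index and equals $e^{ik_Fx}$ times a power law. Irrelevant couplings add further power laws with the same prefactor. Hence $n(k_x,k_\perp)$ is singular only at $k_x=\pm k_F$, for all $k_\perp$. The warping, which is the order parameter of Ref. [2], is zero.

*Transverse conductivity:* Let $A(\omega)$ be the spectral function, per unit length, of the current $ig\,\xi^{-\epsilon}\int dx\,(V_R+V_L-{\rm h.c.})$ across a bond. The contour integral used in Eq. (8) gives $\int dx\,G=2\pi\langle F\rangle/\tau^3$. The four terms of the current contribute equally, so

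$$A(\omega)=4\pi\langle F\rangle\,g^2\omega^2,$$

with $g$ evaluated at the scale $\omega$. To leading order in $\epsilon$ at fixed $\epsilon\ln(\omega/\omega_0)$,

$${\rm Re}\,\sigma_\perp(\omega)=\frac{\pi A(\omega)}{\omega}=\frac{\langle F\rangle\,\epsilon^2}{2(z+1)C}\;\omega\;{\rm sech}^2\Big(\epsilon\ln\frac{\omega}{\omega_0}\Big). \tag{20}$$

Above $\omega_0$ this is the lowest order law $\omega^{4\alpha-1}$. Below $\omega_0$ it crosses over to $\omega^{1+2\epsilon}$. It is monotonic and has no interband peak.

The transverse polarizability is finite, so there is no Drude weight:

$$\chi_\perp=2\int_0^\infty d\omega\,\frac{A(\omega)}{\omega^3}=\frac{2\langle F\rangle\,\epsilon}{\pi(z+1)C}. \tag{21}$$

At lowest order in $t_\perp$ this integral diverges for all $\alpha\le1/2$.

*Relaxation of an imbalance:* Prepare two coupled chains in equilibrium under a small bias, and remove the bias at $t=0$. Let $\chi_N=O(1)$ be the static susceptibility of $N_1-N_2$ per unit length. The time derivative of $N_1-N_2$ is twice the current. In linear response the surviving fraction of the imbalance is therefore

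$$P(t)=1-\frac8{\chi_N}\int d\omega\,A(\omega)\,\frac{1-\cos\omega t}{\omega^3}\;\ge\;1-\frac{8\chi_\perp}{\chi_N}=1-O(\epsilon).$$

The imbalance never swings from one chain to the other.

The final state is a sliding Luttinger liquid [6], but the interchain interactions that stabilize it are generated by the hopping itself. Equations (6) and (8) show that hopping always softens the modes. Softening a slow mode increases its phase fluctuations, and these suppress the hopping. That nearly soft modes favor sliding phases was noted in Ref. [6].

Returning trajectories like Eq. (18) are known in the non-Hermitian sine-Gordon model with imaginary coupling [11]. A weakly relevant spin-one coupling can also be driven to zero by a relevant scalar coupling [12]. Here the Hamiltonian is Hermitian and has no relevant scalar coupling. The reversed sign comes from conformal spin combined with unequal velocities.

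## IV. Another Calculation: A Slow Mode at Finite $\epsilon$

Return to the limit $u_1\to0$, $o_1^2=2\beta u_1$, $u_2\to u$, now without requiring $\alpha$ to be near $1/2$. The fast mode alone has exponent $\alpha_0=(u-1)^2/4u$, and $\alpha=\alpha_0+\beta/2$.

The electron factorizes as $\psi_{R,L}=e^{\pm i\zeta}\psi^{\rm fast}_{R,L}$. The field $\zeta=\sqrt{\beta/2}\,(\phi_{R1}-\phi_{L1})$ commutes with itself at equal times, and we give it a fixed momentum cutoff. Its Hamiltonian $H_s$ is $O(u_1)$. It consists of $(u_1/4\pi\beta)\int dx\,(\partial_x\zeta)^2$ and a term in the conjugate momentum.

Take nearest neighbor hopping and hold $t_\perp^2/u_1$ fixed. To leading order in $u_1$, second order degenerate perturbation theory eliminates the fast modes and gives $H_{\rm eff}=H_s+W$. The two terms are of the same order, and we do not expand in $W$.

The fast hopping operator has the spectral function found in Ref. [2] for spinless fermions,

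$$\rho(\omega,k)=\mathcal N\,(\omega+uk)^{1+2\alpha_0}(\omega-uk)^{2\alpha_0-1}\,\Theta(\omega-u|k|),\qquad\mathcal N>0 .$$

We need its moments

$$M_p(k)=\int d\omega\,\frac{\rho(\omega,k)+\rho(\omega,-k)}{\omega^p}.$$

The substitution $s=\omega^2$ reduces them to beta functions. With $\gamma=4\alpha_0<2$ and $\mu=\pi\mathcal Nu^\gamma/\sin2\pi\alpha_0>0$,

$$M_1={\rm const}+\mu|k|^\gamma,\qquad M_3=\frac{2(1-\alpha_0)\,\mu}{u^2}\,|k|^{\gamma-2}.$$

On each bond let $f=e^{i(\zeta_i-\zeta_{i'})}$, with Fourier transform $f_k$ and structure factor $S(k)=\langle|f_k|^2\rangle/L\ge0$. Since $|f|=1$, the constant in $M_1$ only shifts the energy. Summing over both chiralities gives

$$W=-2t_\perp^2\mu\sum_{\rm bonds}\int\frac{dk}{2\pi}\,|f_k|^2|k|^\gamma, \tag{22}$$

$$\chi_\perp=4t_\perp^2\int\frac{dk}{2\pi}\,S(k)M_3(k)=\frac{8t_\perp^2\mu(1-\alpha_0)}{u^2}\int\frac{dk}{2\pi}\,S(k)|k|^{\gamma-2}. \tag{23}$$

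For decoupled chains $S\propto|k|^{2\beta-1}$ when $\beta<1/2$, and Eq. (23) diverges for $\alpha\le1/2$. We now show that it converges in a ground state of $H_{\rm eff}$, provided $\alpha_0>1/4$.

Take a translation invariant ground state, mixed if necessary, and let $S$ be averaged over bonds. On one chain apply the unitary shift $\zeta\to\zeta+\eta\cos qx$. This raises $H_s$ by $u_1\eta^2q^2/8\pi\beta$ per unit length. On the $z$ adjoining bonds it replaces $S(k)$ by $\sum_nJ_n(\eta)^2S(k-nq)$, where $J_n$ is a Bessel function.

For $\gamma>1$ the function $|k|^\gamma$ is convex, so each pair $\pm n$ lowers $W$. The total energy cannot decrease. Keeping only $n=\pm1$ and letting $\eta\to0$ gives

$$z\,t_\perp^2\mu\int\frac{dk}{2\pi}\,S(k)\,\frac{|k+q|^\gamma+|k-q|^\gamma-2|k|^\gamma}{q^2}\le\frac{u_1}{4\pi\beta}. \tag{24}$$

The integrand is non-negative, and the fraction tends to $\gamma(\gamma-1)|k|^{\gamma-2}$ as $q\to0$. Fatou's lemma and Eq. (23) then give

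$$\boxed{\;\chi_\perp\le\frac{1-\alpha_0}{\alpha_0(4\alpha_0-1)}\;\frac{u_1}{2\pi z\beta u^2}\;}\qquad\Big(\tfrac14<\alpha_0<\tfrac12\Big). \tag{25}$$

The bound does not depend on $t_\perp$. Stability of the slow mode removes the infrared divergence of the lowest order result. Since $\beta$ can be small, this covers every $\alpha$ between $1/4$ and $1/2$. The threshold $1/4$ is the one found in Ref. [2].

The two calculations check each other near $\alpha=1/2$, where $\alpha_0=(1-\beta)/2$ and $1/3<\beta<1/2$. The substitution $Y=u(1-y)/(1+y)$ gives

$$\frac{\langle F\rangle}{\langle FY^2\rangle}=\frac{1+\beta}{(1-\beta)(1-2\beta)\,u^2}=\frac{1-\alpha_0}{\alpha_0(4\alpha_0-1)\,u^2}.$$

By Eq. (14), the polarizability in Eq. (21) is then the fraction $4z\epsilon/[(z+1)\beta]$ of the bound (25). According to Eq. (24), this should be the fraction of the slow stiffness removed by hopping.

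The slow mode contributes $\beta/2$ to $\alpha$, and this contribution varies as the inverse square root of the stiffness. Removing that fraction therefore raises $\alpha$ by $z\epsilon/(z+1)$, in agreement with Eq. (19).

Equation (25) holds to all orders in $t_\perp^2/u_1$, but only to leading order in $u_1$. It concerns the spectral weight at frequencies held fixed as $u_1\to0$. It also does not identify the ground state of $H_{\rm eff}$, which might break the symmetry between chains. It therefore does not show that the phase of Sec. III extends down to $\alpha=1/4$.

## V. Conclusion

We have shown, in a controlled expansion, that hopping between Luttinger liquids can be relevant and yet never become coherent. For liquids satisfying Eq. (4) with $C>0$, there is an interval $\alpha_c<\alpha<1/2$ in which arbitrarily weak hopping destabilizes the decoupled chains and then extinguishes itself. The resulting state is gapless and stable against two-particle processes. It has a flat Fermi surface and the incoherent transverse conductivity of Eq. (20).

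The result has three limits. The expansion shows that $\alpha_c<1/2$ but does not determine it. The mechanism needs at least two mode velocities, so it does not establish the phase in the one-mode spinless liquid analyzed in Ref. [2]. Finally, spin introduces marginal exchange couplings, which we have not treated.
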